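\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcX}{\mathcal X}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\tO}{\widetilde O}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
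\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Iterated logarithms from approximate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam proved that the Hermitian-Yang-Mills flow on a slope semistable bundle with locally free graded object, and the moment map flow of a reductive group, are sums of iterated logarithms up to a bounded error. The coefficients come from the filtrations of Haiden-Katzarkov-Kontsevich-Pandit and of Ib\'a\~nez N\'u\~nez. We give a short proof of both theorems, including the identification of the filtrations. Extending an ansatz of Haiden-Katzarkov-Kontsevich-Pandit, we write down a path which solves the flow up to an integrable error. For bundles, the analysis reduces to linear Hodge theory and the maximum principle, and the resulting bound is pointwise.
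\end{abstract}

\maketitle

\section{Introduction}

The gradient flow attached to a moment map finds a canonical metric on a polystable object. On an object which is only semistable, it drifts slowly to infinity in the space of metrics. Haiden-Katzarkov-Kontsevich-Pandit \cite{HKKP23,HKKP18} predicted that this drift has the form
\[
\Xi(t)=\ell_1(t)\xi_1+\dots+\ell_r(t)\xi_r,\qquad \ell_1(t)=\log t,\quad \ell_{j+1}(t)=\log\ell_j(t),
\]
where the $\xi_j$ are read off from a purely algebraic filtration, the \emph{iterated HKKP filtration}. They proved this for quiver representations and for bundles on curves. Lam \cite{Lam26a} proved it for bundles in any dimension with locally free graded object, and proved its analogue for all reductive groups. The purpose of this paper is to give a simpler proof of these results of Lam.

Let $(X,\omega)$ be a compact connected K\"ahler manifold, and let $\mcE$ be a slope semistable holomorphic vector bundle on $X$. Assume that the graded object $\gr(\mcE)$ of a Jordan-H\"older filtration is locally free, and fix a Hermite-Einstein metric $h_0$ on it \cite{UY86}. The \emph{Hermitian-Yang-Mills flow}
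\[
h^{-1}\partial_th=-2(i\Lambda F_h-c),
\]
where $c$ is the Einstein constant, has a solution for all $t\ge0$ from any metric on $\mcE$ \cite{Don85}.

\begin{theorem}[{\cite[Theorem 1.1]{Lam26a}}]\label{thm:ym}
There are a smooth isomorphism $\mcE\cong\gr(\mcE)$ and commuting hermitian holomorphic endomorphisms $\xi_1,\dots,\xi_r$ of $(\gr(\mcE),h_0)$ with the following properties.
\begin{enumerate}[(i)]
\item Every solution $h(t)$, regarded as an endomorphism using $h_0$, satisfies $C^{-1}e^{\Xi(t)}\le h(t)\le Ce^{\Xi(t)}$ for some $C$ and all large $t$. In particular, uniformly on $X$,
\[\log h(t)=\Xi(t)+O(1).\]
\item The joint eigenbundles of the $\xi_j$, labelled by their eigenvalues in lexicographic order, split the iterated HKKP filtration of the lattice of holomorphic subbundles of $\mcE$ of the same slope.
\end{enumerate}
\end{theorem}

Next, let $G$ be a complex reductive group, with maximal compact subgroup $K$ and a rational invariant inner product on $\mfp=i\Lie(K)$. Let $Y$ be either a representation of $G$, linearised by a rational character, or a smooth polarised projective $G$-variety. Given $x\in Y$, the \emph{moment map flow} is
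\begin{equation}\label{eq:flow}
2\dot gg^{-1}=-\mu(gx),\qquad g(t)\in G,
\end{equation}
with the conventions of Section \ref{sec:moment}. Here the role of the HKKP filtration is played by the \emph{iterated balancing filtration} of Ib\'a\~nez N\'u\~nez \cite{Iba23}, who conjectured the linear case of the next result.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{Lam26a}}]\label{thm:main}
If $x\in Y$ is semistable, there are commuting rational elements $\xi_1,\dots,\xi_r\in\mfp$ such that every solution of \eqref{eq:flow} satisfies
\[\log(g^*g)=\Xi(t)+O(1).\]
The rational one-parameter subgroups $z\mapsto z^{-\xi_j}$ represent the iterated balancing filtration of $x$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Lam26a}}]\label{thm:unstable}
If $Y$ is projective and $x$ is unstable, then
\[\log(g^*g)=t\xi_0+\Xi(t)+O(1)\]
for commuting $\xi_0,\dots,\xi_r\in\mfp$. Here $\xi_0$ is Kempf's optimal destabilising direction, and $\xi_1,\dots,\xi_r$ give the iterated balancing filtration of $\lim_{t\to\infty}e^{t\xi_0}x$ in the centre of its stratum.
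\end{theorem}

The proof rests on one formula. Near a zero of the moment map, a semistable point is described by a vector $w$ whose orbit under the stabiliser has $0$ in its closure. Let $\xi_1$ be the shortest element for which all weights of $w$ are at most $-1$. The component of weight $-1$ is semistable for a smaller group, and its flow $k(s)$ is known by induction. We show that
\begin{equation}\label{eq:ansatz}
g(t)=e^{u(t)}\,t^{\xi_1/2}\,k(\log t)
\end{equation}
solves the original flow up to an integrable error, where $u(t)\to0$ is found by solving one linear equation. A path with integrable error stays within bounded distance of every true solution.

\subsection{Prior work}

The proof in \cite{Lam26a} follows Chen-Sun \cite{CS14}. In finite dimensions it uses the Marle-Guillemin-Sternberg normal form and the {\L}ojasiewicz inequality. For bundles it also uses the convergence of the Yang-Mills flow, a Kuranishi slice, and an infinite-dimensional symplectic normal form built with the Nash-Moser theorem. The HKKP filtration then enters through a comparison theorem from Ib\'a\~nez N\'u\~nez's thesis. In later work on the K\"ahler-Ricci flow, Lam gave a reduction to the stabiliser which avoids the symplectic normal form \cite[Theorem 1.8]{Lam26b}. That paper still uses a Kuranishi slice, and takes the linear case of Theorem \ref{thm:main} as an input.

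None of these tools is needed here, for three reasons.
\begin{enumerate}[(a)]
\item We induct over representations with a shifted moment map, instead of over projective varieties. The new time variable is then exactly $\log t$, so there is no reparametrisation to estimate.
\item Cubic terms have size about $t^{-3/2}$, which is integrable. So the moment map only has to be normalised to second order.
\item In a triangular co-closed gauge, the extension form of $\mcE$ generates a finite-dimensional representation of the automorphism group of $\gr(\mcE)$. This replaces the Kuranishi slice.
\end{enumerate}

The closest earlier arguments are those of \cite{HKKP23,HKKP18}. For quivers and curves they already contain (a) and (b): the substitution $t^{\xi/2}k(\log t)$, the correction by a Green's operator, and the criterion of integrable error are all theirs. What we add is that their ansatz works for any reductive group once it is driven by Kempf's one-parameter subgroup, that (c) carries it to any dimension, and that the resulting filtration can be identified directly.

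The other ingredients also have precedents. Lemma \ref{lem:compare} is the convexity argument of \cite{CS14}, and Lemma \ref{lem:max} rests on Donaldson's trace inequality \cite{Don85}. Lemma \ref{lem:corrector} is a second-order version of the perturbation of a slice in \cite{Sze10}. Lemma \ref{lem:kempf} is due to Kempf, Kirwan, Ness and Ramanan-Ramanathan \cite{Kem78,Kir84,Nes84,RR84}, and its iteration parallels the torsor chain of \cite{Iba23}. Triangular gauges are familiar from perturbation problems for semistable bundles, see for instance \cite{ST20}. Lemma \ref{lem:rigid} is close to results of Buchdahl-Schumacher \cite{BS20}.

\subsection{Outlook}

Lam also deduces a theorem on the Calabi flow from the linear case of Theorem \ref{thm:main} and the work of Chen-Sun. We do not revisit that deduction. As in \cite{Lam26a}, bundles whose graded object is not locally free are not treated.

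\subsection{Organisation}

Section \ref{sec:moment} fixes conventions and states the classical results we use. Section \ref{sec:normal} constructs the $\xi_j$, and Section \ref{sec:finite} verifies \eqref{eq:ansatz}. Section \ref{sec:ibf} identifies the iterated balancing filtration. Section \ref{sec:ym} proves Theorem \ref{thm:ym}, and is independent of Section \ref{sec:ibf}.

\subsection{Notation}

Paths need only be defined for large $t$. We write $\tO(t^{-a})$ for a term which is $O(t^{-a}(\log t)^C)$ for some $C$. For paths in $G$, we write $g_1\sim g_2$ if $g_1g_2^{-1}$ stays in a compact set.

\section{Moment maps}\label{sec:moment}

We allow $G$ and $Y$ to be disconnected. Let $*$ be the Cartan anti-involution of $G$ and of $\mfg=\Lie(G)$, so that $\mfp=\{\eta\in\mfg\mid\eta^*=\eta\}$. For a subgroup $H$ closed under $*$, put $\mfp_H=\mfp\cap\Lie(H)$. An element $\eta\in\mfp$ is \emph{rational} if $z\mapsto z^{n\eta}$ is a one-parameter subgroup for some integer $n>0$. The inner product is assumed to take rational values on commuting pairs of rational elements.

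Every representation $V$ carries a $K$-invariant hermitian metric, and we define the quadratic map $m\colon V\to\mfp$ by
\[\langle m(v),\eta\rangle=\langle\eta v,v\rangle.\]
We write $V_{\eta=a}$ for an eigenspace of $\eta\in\mfp$, and $V_{\eta\le a}$ for the sum of the eigenspaces with eigenvalue at most $a$. A vector is \emph{null} if its orbit closure contains $0$. The two settings of Theorem \ref{thm:main} are as follows.
\begin{itemize}
\item In the \emph{linear} case, $Y$ is a representation and $\mu=m+\theta$, where $\theta\in\mfp$ is rational and fixed by $K$.
\item In the \emph{projective} case, $Y$ is smooth and projective, with an ample linearised $\Q$-line bundle and any $K$-invariant K\"ahler metric in its class. The moment map $\mu\colon Y\to\mfp$ is the one given by the linearisation. For the Fubini-Study metric, $\mu([v])=m(v)/|v|^2$.
\end{itemize}
Write $\eta x\in T_xY$ for the infinitesimal action. The hermitian metric on $TY$ is scaled so that
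\begin{equation}\label{eq:moment}
d\langle\mu,\eta\rangle_x(v)=2\re\langle\eta x,v\rangle\qquad(\eta\in\mfp).
\end{equation}
Other normalisations rescale time, which changes $\Xi$ by a bounded amount. By \eqref{eq:moment}, $|\mu(gx)|$ does not increase along \eqref{eq:flow}, so solutions exist for all $t\ge0$.

\subsection{Approximate solutions}

Identify the velocity of a path $Kg(t)$ in $K\backslash G$ with $\dot gg^{-1}+(\dot gg^{-1})^*\in\mfp$. This makes $K\backslash G$ a Hadamard manifold. The map $Kg\mapsto\log(g^*g)$ inverts the exponential map, so it is $1$-Lipschitz. The Kempf-Ness function of $x$ is geodesically convex, and its gradient at $Kg$ is $\mu(gx)$ \cite[Chapter 4]{GRS21}. Thus \eqref{eq:flow} lifts its downward gradient flow. (The flow line in \cite{Lam26a} is $g^{-1}K\in G/K$.) We call $g$ an \emph{approximate solution} for $x$ if the norm of
\[\Err(g)=\dot gg^{-1}+(\dot gg^{-1})^*+\mu(gx)\]
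is integrable as $t\to\infty$.

\begin{lemma}\label{lem:compare}
Any two approximate solutions for $x$ satisfy $g_1\sim g_2$.
\end{lemma}

\begin{proof}
Let $\rho(t)$ be the distance from $Kg_1$ to $Kg_2$. Where $\rho>0$, the first variation formula gives $\dot\rho$ as the difference of the components of the two velocities along the connecting geodesic. Each velocity is $\Err(g_i)$ minus the gradient of the Kempf-Ness function, and the gradient terms contribute at most $0$ by convexity. So $\dot\rho\le|\Err(g_1)|+|\Err(g_2)|$, and $\rho$ is bounded.
\end{proof}

\subsection{Stability}

We use two classical theorems. For the first, see \cite{KN79,Kin94} in the linear case and \cite[\S\S1--2]{Sja95} in the projective case.

\begin{theorem}[Kempf-Ness, Hilbert-Mumford]\label{thm:git}
\leavevmode
\begin{enumerate}[(i)]
\item The orbit closure of a semistable point contains a zero $p$ of $\mu$. The orbit of $p$ is a closed subset of $Y^\sst$, and $G_p$ is the complexification of $K_p$.
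\item In the linear case, $v$ is semistable if and only if $\langle\theta,\eta\rangle\ge0$ for all $\eta\in\mfp$ with $v\in Y_{\eta\le0}$. It is null if and only if $av\in Y_{\eta\le-1}$ for some $a\in G$ and $\eta\in\mfp$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Luna {\cite[III.1]{Lun73}}]\label{thm:luna}
Let $\mu(p)=0$, let $H=G_p$, and let $\mcN$ be the cone of null vectors in the $H$-representation $N=(\mfg p)^\perp\subseteq T_pY$. There is an $H$-equivariant morphism $\psi\colon\mcN\to Y$ with $\psi(0)=p$, which identifies $G\times_H\mcN$ with the reduced fibre through $p$ of the GIT quotient map of $Y^\sst$. Near $0$, it extends to a holomorphic map on $N$ whose derivative at $0$ is the inclusion. In the linear case we may, and do, take $\psi(w)=p+w$.
\end{theorem}

The map $\psi$ is the inverse of the \'etale map from Luna's slice to $N$.

\section{Normal forms}\label{sec:normal}

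\subsection{The moment map to second order}

Keep the notation of Theorem \ref{thm:luna}, and let $m\colon N\to\mfp_H$ be the quadratic map of the representation $N$.

\begin{lemma}\label{lem:corrector}
There is a homogeneous quadratic map $u\colon N\to\mfp$ such that, as $w\to0$,
\[\mu\bigl(e^{u(w)}\psi(w)\bigr)=m(w)+O(|w|^3).\]
\end{lemma}

\begin{proof}
By \eqref{eq:moment}, $d\mu_p$ vanishes on $N$. So Taylor's theorem gives, for $u\in\mfp$,
\[\mu(e^u\psi(w))=Du+q(w)+O(|u|^2+|u||w|+|w|^3),\]
where $q$ is quadratic and $\langle Du,\eta\rangle=2\re\langle\eta p,up\rangle$. The operator $D$ is symmetric with kernel $\mfp_H$. For $\eta\in\mfp_H$, the vector field of $\eta$ vanishes at $p$, and \eqref{eq:moment} gives
\[\frac{d}{ds}\langle\mu(\psi(sw)),\eta\rangle=2s\langle\eta w,w\rangle+O(s^2).\]
Hence $m(w)-q(w)$ is orthogonal to $\mfp_H$. Let $u(w)\in\mfp_H^\perp$ be the solution of $Du=m(w)-q(w)$.
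\end{proof}

\subsection{Optimal directions}

Let $w\ne0$ be a null vector in a representation $N$ of $H$. We call $w$ \emph{optimal}, with \emph{direction} $\xi\in\mfp_H$, if $w\in N_{\xi\le-1}$ and no shorter $\eta\in\mfp_H$ has $Hw\cap N_{\eta\le-1}\ne\emptyset$. The \emph{leading term} of $w$ is then its component in $N_{\xi=-1}$.

\begin{lemma}\label{lem:kempf}
Every non-zero null orbit contains an optimal vector $w$. Its direction $\xi$ is rational and non-zero. Its leading term is semistable in $N_{\xi=-1}$, for the centraliser of $\xi$ in $H$ and the shift $\theta=\xi$.
\end{lemma}

\begin{proof}
We minimise $|\xi|$ over pairs $(w,\xi)$ with $w$ in the orbit and $w\in N_{\xi\le-1}$. Such pairs exist by Theorem \ref{thm:git}(ii). After conjugating by $K\cap H$, we may take $\xi$ in a fixed maximal abelian subspace of $\mfp_H$. The constraint then says that $\chi(\xi)\le-1$ for each weight $\chi$ occurring in $w$. As $w$ varies this gives finitely many rational polyhedra, none containing $0$. So the minimum is attained, and any minimiser is rational.

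Suppose that $\eta\in\mfp_H$ commutes with $\xi$, and that the leading term lies in $N_{\eta\le0}$. The other components of $w$ have $\xi$-weight less than $-1$, so $w\in N_{\xi+\varepsilon\eta\le-1}$ for small $\varepsilon>0$. Hence $|\xi+\varepsilon\eta|\ge|\xi|$, and so $\langle\xi,\eta\rangle\ge0$. Now apply Theorem \ref{thm:git}(ii).
\end{proof}

\subsection{Adapted points}

We call a semistable point $x$ \emph{adapted} if the following recursion can be carried out and terminates, starting from $(G_0,Y_0,\mu_0,x_0)=(G,Y,\mu,x)$.
\begin{enumerate}[(a)]
\item We have $x_j=\psi_j(w_j)$ with $w_j\in\mcN_j$, where $H_j,N_j,\mcN_j,\psi_j$ are the data of Theorem \ref{thm:luna} at a zero $p_j$ of $\mu_j$.
\item If $w_j=0$, we stop and put $r=j$. Otherwise $w_j$ is optimal for $H_j$, with direction $\xi_{j+1}$ and leading term $x_{j+1}$. We let $G_{j+1}$ be the centraliser of $\xi_{j+1}$ in $H_j$, and put
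\[Y_{j+1}=(N_j)_{\xi_{j+1}=-1},\qquad\mu_{j+1}=m+\xi_{j+1}.\]
\end{enumerate}

\begin{proposition}\label{prop:adapted}
Every semistable orbit contains an adapted point. The $\xi_j$ commute, and $\xi_i\perp\mfp_{H_j}$ for $1\le i\le j$.
\end{proposition}

\begin{proof}
By Theorems \ref{thm:git} and \ref{thm:luna} and Lemma \ref{lem:kempf}, we can arrange (a) and (b) by moving $x_j$ by an element of $G_j$, and $x_{j+1}$ is again semistable. Such an element lies in $H_0,\dots,H_{j-1}$ and commutes with $\xi_1,\dots,\xi_j$. Applying it to all the earlier $x_i$ and $w_i$ therefore preserves the earlier steps.

The $\xi_j$ commute by construction. If $1\le i\le j$, any $\eta\in\mfp_{H_j}$ annihilates $p_i$, so
\[0=\langle\mu_i(p_i),\eta\rangle=\langle\xi_i,\eta\rangle.\]
In particular the $\xi_j$ are pairwise orthogonal. As they are non-zero, the recursion terminates.
\end{proof}

\section{Finite-dimensional result}\label{sec:finite}

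Let $x$ be adapted. In this section we omit the index $0$, so that $x=\psi(w)$ and $m\colon N\to\mfp_H$.

\begin{theorem}\label{thm:key}
\leavevmode
\begin{enumerate}[(i)]
\item There is a path $b\sim e^{\Xi/2}$ in $H$ such that, for some $\delta>0$,
\begin{equation}\label{eq:b}
bw=\tO(t^{-1/2}),\qquad 2\dot bb^{-1}+m(bw)=\tO(t^{-1-\delta}).
\end{equation}
\item Every solution of \eqref{eq:flow} satisfies $g\sim e^{\Xi/2}$.
\end{enumerate}
\end{theorem}

We first show how to pass from $H$ to $G$.

\begin{lemma}\label{lem:lift}
If a path $b$ in $H$ satisfies \eqref{eq:b}, then $g=e^{u(bw)}b$ is an approximate solution for $x$.
\end{lemma}

\begin{proof}
Put $y=bw$. By \eqref{eq:b} we have $\dot bb^{-1}=\tO(t^{-1})$, and so $\dot y=\dot bb^{-1}y=\tO(t^{-3/2})$. Since $u$ is quadratic, $u(y)=\tO(t^{-1})$ and $\partial_tu(y)=\tO(t^{-2})$. Therefore
\[\dot gg^{-1}=(\partial_te^{u(y)})e^{-u(y)}+e^{u(y)}\dot bb^{-1}e^{-u(y)}=\dot bb^{-1}+\tO(t^{-2}).\]
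Moreover $gx=e^{u(y)}\psi(y)$, so $\mu(gx)=m(y)+\tO(t^{-3/2})$ by Lemma \ref{lem:corrector}. Adding these and using \eqref{eq:b}, we find $\Err(g)=\tO(t^{-1-\delta})+\tO(t^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Since $u(bw)\to0$, Lemmas \ref{lem:lift} and \ref{lem:compare} show that (i) implies (ii). We prove (i) by induction on $r$. If $r=0$, then $w=0$ and we take $b=1$.

Suppose $r\ge1$. The point $x_1\in Y_1$ is adapted, with directions $\xi_2,\dots,\xi_r$. For $v\in Y_1$, the element $e^{is\xi_1}$ multiplies $v$ by a phase, so $m(v)$ commutes with $\xi_1$ by equivariance. Thus the maps $m$ for $H$ and for $G_1$ agree on $Y_1$. Let $k(s)\in G_1$ solve the flow for $x_1$, that is,
\[2\frac{dk}{ds}k^{-1}=-m(kx_1)-\xi_1,\]
and define
\[b(t)=t^{\xi_1/2}k(\log t).\]
By (ii) for $x_1$, we have $k(\log t)\sim\exp\bigl(\frac12\sum_{j\ge2}\ell_j(t)\xi_j\bigr)$. As $\xi_1$ commutes with $G_1$, this gives $b\sim e^{\Xi/2}$. It also shows that $k(\log t)$ has operator norm $\tO(1)$ on $N$.

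The vector $x_1$ has $\xi_1$-weight $-1$, and the weights of $w-x_1$ are at most $-1-2\delta$ for some $\delta>0$. Hence
\[bx_1=t^{-1/2}k(\log t)x_1=\tO(t^{-1/2}),\qquad b(w-x_1)=\tO(t^{-1/2-\delta}).\]
This gives the first estimate in \eqref{eq:b}. For the second, since $m$ is quadratic,
\[2\dot bb^{-1}=\frac1t\bigl(\xi_1-m(kx_1)-\xi_1\bigr)=-m(bx_1)=-m(bw)+\tO(t^{-1-\delta}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ now be any semistable point, and choose $a\in G$ with $ax$ adapted. If $g$ solves the flow for $x$, then $ga^{-1}$ solves it for $ax$, so $g\sim e^{\Xi/2}a$.

Let $P$ be the connected parabolic subgroup whose Lie algebra is the sum of the joint eigenspaces of the $\ad\xi_j$ of lexicographically non-positive weight. Write $a=n\kappa$ with $n\in P$ and $\kappa\in K$. Since $e^{\Xi/2}ne^{-\Xi/2}$ converges,
\[g\sim e^{\Xi/2}\kappa\sim\kappa^{-1}e^{\Xi/2}\kappa.\]
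As $Kg\mapsto\log(g^*g)$ is Lipschitz, the expansion holds with the elements $\kappa^{-1}\xi_j\kappa$.

By Theorem \ref{thm:ibf} below, the $\xi_j$ represent the iterated balancing filtration of $ax$. Conjugation by $P$ does not change the filtration which they represent, so the $\kappa^{-1}\xi_j\kappa$ represent that of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
We use the standard description of the unstable strata \cite{Kir84,Nes84,RR84}. Kempf's direction has a rational multiple $\xi_0\in\mfp$ such that $x'=\lim_{t\to\infty}e^{t\xi_0}x$ is semistable in the fixed locus of $\xi_0$, for the centraliser of $\xi_0$ and the moment map $\mu+\xi_0$. Let $k(t)$ solve the corresponding flow for $x'$. We have just shown that $k\sim e^{\Xi/2}$. For $g=e^{t\xi_0/2}k$,
\[\Err(g)=\mu(ke^{t\xi_0/2}x)-\mu(kx').\]
An equivariant projective embedding shows that $e^{t\xi_0/2}x\to x'$ exponentially fast, and that the Lipschitz constant of $k(t)$ on $Y$ grows at most polynomially. So $g$ is an approximate solution, and Lemma \ref{lem:compare} applies.
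\end{proof}

\section{Iterated balancing filtration}\label{sec:ibf}

\begin{theorem}\label{thm:ibf}
If $x$ is adapted, then $z^{-\xi_1},\dots,z^{-\xi_r}$ represent the iterated balancing filtration of $x$ in $[Y^\sst/G]$.
\end{theorem}

\subsection{The definition}

The inner product on $\mfp$ makes $[Y^\sst/G]$ a normed good moduli stack. Ib\'a\~nez N\'u\~nez attaches his filtration to each point $x$ of such a stack $\mcX$. For a quotient stack, it is a finite sequence of commuting rational one-parameter subgroups, up to conjugation by the parabolic subgroup which they define. It is computed by the following rules \cite[\S1.3]{Iba23}.
\begin{enumerate}[(B1)]
\item It is preserved by closed immersions, so it may be computed in the reduced fibre through $x$ of the good moduli space map. It is trivial if $x$ is closed in this fibre.
\item Let $\mcX^{\max}$ be the locus of maximal stabiliser dimension. Suppose that $x$ is not in $\mcX^{\max}$, but that its closure meets $\mcX^{\max}$. The first term is the rational filtration of least norm whose order of contact with $\mcX^{\max}$ is at least $1$. In the blow-up of $\mcX^{\max}$, the limit of $x$ along this filtration lies in the centre of a $\Theta$-stratum. The remaining terms are the iterated balancing filtration of this limit in the centre.
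\end{enumerate}

Let us apply (B2) to an optimal vector $w\in[N/H]$, with direction $\xi$ and leading term $x'$. Null vectors lie in the invariant complement of the subspace fixed by the identity component of $H$. By (B1) we may assume that this subspace is zero, so that $\mcX^{\max}$ is the origin. The curve $z^{-\eta}w$ has order of contact at least $1$ with the origin exactly when $w\in N_{\eta\le-1}$. So the first term is $z^{-\xi}$.

The limit in the blow-up is the point $[x']$ of the exceptional divisor. The component of the centre containing it is
\begin{equation}\label{eq:centre}
[\PP(N_{\xi=-1})^\sst/Z_H(\xi)],
\end{equation}
where $Z_H(\xi)$ is the centraliser. By the description of the centres in \cite[\S12]{Kir84} and \cite[Theorem 9.4]{Nes84}, the semistable locus here consists of the lines spanned by vectors which are semistable for the shift $\theta=\xi$.

\subsection{Proof of Theorem \ref{thm:ibf}}

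The only difference from our recursion is that \eqref{eq:centre} is projectivised. This enlarges the stabilisers by a central torus, which we now track.

Let $T_j$ be the complex torus generated by $\xi_1,\dots,\xi_j$, with $T_0=1$. For $j\ge1$, it commutes with $G_j$ and acts on $Y_j$ by scalars. The subgroup $T_j\cap H_j$ fixes $p_j\ne0$, so it acts trivially. We may therefore extend the action of $H_j$ on $N_j$ to $T_jH_j$ by letting $T_j$ act trivially. We claim that the terms of the filtration of $x$ after the $j$th form the filtration of $w_j\in[N_j/T_jH_j]$.

For $j=0$ this follows from Theorem \ref{thm:luna} and (B1). Suppose it holds for $j-1<r$. The torus $T_{j-1}$ acts trivially, and is orthogonal to $H_{j-1}$ by Proposition \ref{prop:adapted}. So $w_{j-1}$ is still optimal for $T_{j-1}H_{j-1}$, with direction $\xi_j$. Hence the $j$th term is $z^{-\xi_j}$, and by \eqref{eq:centre} the later terms form the filtration of
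\[[x_j]\in[\PP(Y_j)^\sst/T_jG_j].\]
The subgroup of $G_j$ generated by $\xi_j$ acts on $Y_j$ by all non-zero scalars. So the stabiliser of $[p_j]$ is $T_jH_j$, and the fibre of the quotient map through $[x_j]$ is the projectivisation of the fibre $G_j\times_{H_j}\mcN_j$ through $x_j$. This projectivisation is $T_jG_j\times_{T_jH_j}\mcN_j$, and (B1) gives the claim for $j$. Finally $w_r=0$, so there are no terms after the $r$th. \qed

\section{Yang-Mills flow}\label{sec:ym}

In this section we prove Theorem \ref{thm:ym}. We rescale time to remove the factor $2$ from the flow.

\subsection{Approximate solutions}

For a path of metrics $h$ on $\mcE$, put $R_h=h^{-1}\partial_th+i\Lambda F_h-c$. We call $h$ an \emph{approximate solution} if $\sup_X|R_h|_h$ is integrable as $t\to\infty$.

\begin{lemma}\label{lem:max}
Any two approximate solutions satisfy $C^{-1}h\le h'\le Ch$ for some $C$.
\end{lemma}

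\begin{proof}
Let $f=h^{-1}h'$, and let $\Delta=i\Lambda\delbar\partial$ be the non-negative Laplacian on functions. The formula $F_{h'}=F_h+\delbar(f^{-1}\partial_hf)$ gives
\[\tr\bigl(f\,i\Lambda(F_{h'}-F_h)\bigr)=\Delta\tr f+|(\delbar f)f^{-1/2}|_h^2.\]
Since $f$ is positive and self-adjoint for both metrics,
\[(\partial_t+\Delta)\tr f\le\tr\bigl(f(R_{h'}-R_h)\bigr)\le\bigl(|R_{h'}|_{h'}+|R_h|_h\bigr)\tr f.\]
By the maximum principle $\tr f$ is bounded. By symmetry, so is $\tr f^{-1}$.
\end{proof}

Write $\gr(\mcE)=(E,\delbar_0)=\bigoplus_i\mcF_i$, where the $\mcF_i$ are the successive Jordan-H\"older quotients, and let $d_0$ be the Chern connection of $h_0$. From now on adjoints refer to $h_0$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product divided by the volume of $X$.

For a Dolbeault operator $\delbar$ on $E$, not necessarily integrable, put $\mu(\delbar)=i\Lambda F_{\delbar,h_0}-c$. A smooth automorphism $g$ acts by $g\cdot\delbar=g\circ\delbar\circ g^{-1}$. If $(E,\delbar)\cong\mcE$ and $h=g^*g$, then $R_h=g^{-1}\Err(g)g$, where $\Err$ is defined as before with $x=\delbar$. So
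\begin{equation}\label{eq:err}
|R_h|_h=|\Err(g)|_{h_0}.
\end{equation}
For $\beta\in A^{0,1}(\End E)$, the K\"ahler identity $\delbar^*\beta=-i\Lambda\partial\beta$ gives
\begin{equation}\label{eq:curvature}
\mu(\delbar+\beta)=\mu(\delbar)-\delbar^*\beta-(\delbar^*\beta)^*+q(\beta),\qquad q(\beta)=-i\Lambda(\beta\wedge\beta^*+\beta^*\wedge\beta).
\end{equation}
In a unitary coframe $q(\beta)=\sum_l[\beta_l,\beta_l^*]$. Hence, for any hermitian endomorphism $\eta$,
\begin{equation}\label{eq:q}
\langle q(\beta),\eta\rangle=\langle[\eta,\beta],\beta\rangle.
\end{equation}

\subsection{Normal form}

Let $\mcA$ be the algebra of holomorphic endomorphisms of $\gr(\mcE)$, and let $H$ be its group of units. As $h_0$ is Hermite-Einstein, $\mcA$ consists exactly of the $d_0$-parallel endomorphisms \cite[Chapter III]{Kob87}. So $\mcA$ is closed under $*$, and both $\delbar_0$ and $\delbar_0^*$ commute with left and right multiplication by $\mcA$. The inner product on $\mfp_H$ is $\tr(\eta\eta')$, which is rational.

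\begin{lemma}\label{lem:gauge}
We have $\mcE\cong(E,\delbar_0+\alpha)$, where $\delbar_0^*\alpha=0$ and the $H$-orbit of $\alpha$ has $0$ in its closure.
\end{lemma}

\begin{proof}
Say that an $\End E$-valued form has \emph{level} $n$ if it maps each $\mcF_i$ to $\mcF_{i-n}$. Both $\delbar_0$ and $\delbar_0^*$ preserve levels. A smooth splitting of the Jordan-H\"older filtration gives $\mcE\cong(E,\delbar_0+\alpha)$, where $\alpha=\sum_{n\ge1}\alpha_n$ and $\alpha_n$ has level $n$.

Suppose that $\alpha_1,\dots,\alpha_{n-1}$ are co-closed. By Hodge theory there is an endomorphism $\eta$ of level $n$ such that $\alpha_n-\delbar_0\eta$ is co-closed. Acting by $e^\eta$ changes $\alpha$ by $-\delbar_0\eta$ and by terms of level greater than $n$. So after finitely many steps $\alpha$ is co-closed. Finally, the element of $H$ acting by $\varepsilon^{-i}$ on $\mcF_i$ multiplies $\alpha_n$ by $\varepsilon^n$.
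\end{proof}

Let $N$ be the linear span of $\mcA\alpha\mcA$. It is a finite-dimensional space of smooth co-closed forms, on which $H$ acts by conjugation, and $\alpha\in N$ is null. The map $\psi(\beta)=\delbar_0+\beta$ is $H$-equivariant.

\begin{lemma}\label{lem:corrector-ym}
There is a homogeneous quadratic map $u$ from $N$ to the smooth hermitian endomorphisms of $E$ such that $\mu(e^{u(\beta)}\cdot\psi(\beta))=m(\beta)+O(\|\beta\|^3)$ as $\beta\to0$, uniformly on $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:q}, $m(\beta)$ is the orthogonal projection of $q(\beta)$ to $\mcA=\ker d_0^*d_0$. Let $u(\beta)\perp\mcA$ solve $d_0^*d_0u=m(\beta)-q(\beta)$. Both $\beta$ and $u(\beta)$ lie in finite-dimensional spaces of smooth sections, so in the $C^1$ norm
\[e^{u}\cdot(\delbar_0+\beta)=\delbar_0+\beta-\delbar_0u+O(\|\beta\|^3).\]
We have $\delbar_0^*\beta=0$ and $\delbar_0^*\delbar_0u+(\delbar_0^*\delbar_0u)^*=d_0^*d_0u$. So by \eqref{eq:curvature}, the value of $\mu$ at this operator is $d_0^*d_0u+q(\beta)+O(\|\beta\|^3)$, as required.
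\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ym}(i)]
Consider $\alpha$ as a point of the representation $N$ of $H$, with $\theta=0$. After moving it by $H$, we may assume that it is adapted. As it is null, the first step of the recursion has $H_0=H$, $N_0=N$ and $w_0=\alpha$. Theorem \ref{thm:key}(i) gives a path $b\sim e^{\Xi/2}$ in $H$ satisfying \eqref{eq:b}.

Put $g=e^{u(b\alpha)}b$. The proof of Lemma \ref{lem:lift} applies word for word in the supremum norm, with Lemma \ref{lem:corrector-ym} in place of Lemma \ref{lem:corrector}. By \eqref{eq:err}, the metric $g^*g=b^*e^{2u(b\alpha)}b$ is an approximate solution. It is uniformly equivalent to $e^\Xi$, and by Lemma \ref{lem:max} so is every solution. The expansion of $\log h$ follows because the logarithm is operator monotone.
\end{proof}

\begin{remark}
The choices of isomorphism and background metric do not matter. For any metric $h_1$ on $\mcE$, split the labelled filtration defined by the $\xi_j$ orthogonally for $h_1$, and let $\Xi_1$ be the resulting analogue of $\Xi$. Then $\Xi_1=n^{-1}\Xi n$ for an isometry $n\colon(E,h_1)\to(E,h_0)$ preserving the filtration. As $e^{\Xi/2}n^{\pm1}e^{-\Xi/2}$ is bounded, part (i) also holds with $(h_1,\Xi_1)$ in place of $(h_0,\Xi)$.
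\end{remark}

\subsection{The HKKP filtration}

We recall the definition from \cite[\S1.3]{HKKP23}. Let $L$ be a modular lattice of finite length, with a positive additive function $\rk$ on intervals. Its \emph{weight filtration} is the unique chain $0=S_0<\dots<S_n=1$, with real labels $\lambda_1<\dots<\lambda_n$, such that:
\begin{enumerate}[(W1)]
\item $[S_{k-1},S_l]$ is complemented whenever $k\le l$ and $\lambda_l-\lambda_k<1$;
\item $\sum_k\lambda_k\rk[S_{k-1},S_k]=0$;
\item $\sum_k\lambda_k\rk[S_{k-1},U_k]\le0$ for every tuple $U_k\in[S_{k-1},S_k]$ such that $[U_k,U_l]$ is complemented whenever $k<l$ and $\lambda_l-\lambda_k\le1$.
\end{enumerate}
The tuples giving equality in (W3) form a lattice $L'$, with $\rk[U,U']=\sum_k\rk[U_k,U'_k]$. The weight filtration of $L'$ refines each interval $[S_{k-1},S_k]$ and supplies a second label. Repeating this until the lattice is complemented gives the iterated HKKP filtration.

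We now attach a lattice to each step of the recursion for $\alpha$. For the first step, we use the notation
\[\mcB_0=A^0(\End E),\qquad\mcA_0=\mcA,\qquad p_0=\delbar_0,\qquad x_0=\delbar_0+\alpha.\]
For $j\ge1$, let $\mcB_j$ be the commutant of $\xi_j$ in $\mcA_{j-1}$, and let $\mcA_j$ be the commutant of $p_j$ in $\mcB_j$. These algebras have unit groups $G_j$ and $H_j$, so they are closed under $*$. By induction, $Y_j$ is a $\mcB_j$-bimodule and $N_j$ is an $\mcA_j$-bimodule. For every $j\ge0$,
\[x_j=p_j+w_j,\qquad w_j\in N_j,\qquad N_j\perp[p_j,\mcB_j].\]

We identify a smooth subbundle $S\subseteq E$ with the orthogonal projection $\pi$ onto it. Let $\deg_0(\pi)$ be the average over $X$ of $\tr(i\Lambda F_S-c)$, where $F_S$ is the curvature of any unitary connection on $S$. For $S\ne0$, it vanishes exactly when $S$ has the slope of $\mcE$. For $j\ge1$, put $\deg_j(\pi)=\langle\xi_j,\pi\rangle$. Define the partially ordered set
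\[L_j=\{\pi\in\mcB_j\mid\pi=\pi^*=\pi^2,\ (1-\pi)x_j\pi=0,\ \deg_j(\pi)=0\}.\]
Then $L_0$ is the lattice in Theorem \ref{thm:ym}(ii).

\begin{lemma}\label{lem:rigid}
The set $L_j$ consists of the orthogonal projections $\pi\in\mcA_j$ with $(1-\pi)w_j\pi=0$.
\end{lemma}

\begin{proof}
We omit the index $j$. Every orthogonal projection $\pi\in\mcB$ satisfies
\begin{equation}\label{eq:cw}
\deg(\pi)+\|\pi p(1-\pi)\|^2-\|(1-\pi)p\pi\|^2=\langle\mu(p),\pi\rangle=0.
\end{equation}
For $j\ge1$ this is the definition of $\mu_j$. For $j=0$ it is the Chern-Weil formula, obtained from \eqref{eq:curvature} and \eqref{eq:q} by splitting $p$ into its diagonal and off-diagonal blocks. In particular, projections in $\mcA$ have degree zero. So it suffices to show that each $\pi\in L$ commutes with $p$.

We may assume that $w$ is as small as we like. Indeed, $w$ is null, and for $a\in H$ we may replace $(w,S)$ by $(awa^{-1},aS)$. This preserves invariance and degree. It also preserves the conditions $\pi\in\mcB$ and $\pi\in\mcA$, because a finite-dimensional $*$-algebra of endomorphisms contains the projection onto the image of each of its elements.

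Put $\beta=(1-\pi)p\pi=-(1-\pi)w\pi$. Then $[p,\pi]=\beta-\pi p(1-\pi)$. The two terms are orthogonal, and have equal norms by \eqref{eq:cw}. Let $\sigma$ be the component of $\pi$ in $\mcA$, for the $L^2$ product. Then $(1-\sigma)w\sigma$ lies in $N$, so it is orthogonal to $[p,\pi]$. Hence
\begin{align*}
\tfrac12\|[p,\pi]\|^2=\langle\beta,[p,\pi]\rangle&=\bigl\langle(1-\sigma)w\sigma-(1-\pi)w\pi,\,[p,\pi]\bigr\rangle\\
&\le C\|w\|\,\|\pi-\sigma\|\,\|[p,\pi]\|\le C'\|w\|\,\|[p,\pi]\|^2.
\end{align*}
The first inequality holds because $\pi$ is pointwise bounded, and the supremum and $L^2$ norms are equivalent on $\mcA$ and on $N$. The second holds because $\mcA$ is the kernel of $[p,\cdot\,]$; for $j=0$ it is the Poincar\'e inequality for $\delbar_0$. The constants do not depend on $w$ or $\pi$, so $[p,\pi]=0$ when $w$ is small.
\end{proof}

Write $\mcA_j\cong\prod_i\End(W_i)$. The bimodule $N_j$ is a direct sum of bimodules $\Hom(W_i,W_{i'})$, so $w_j$ is a representation of a quiver on the spaces $W_i$. By Lemma \ref{lem:rigid}, $L_j$ is its lattice of subrepresentations. As $w_j$ is null, the arrows act by zero on all its composition factors. So a subquotient is semisimple exactly when its arrows vanish. In other words, for $\pi\le\pi'$ in $L_j$,
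\begin{equation}\label{eq:complemented}
\text{the interval from $\pi$ to $\pi'$ is complemented}\iff(\pi'-\pi)w_j(\pi'-\pi)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ym}(ii)]
By \eqref{eq:complemented}, $L_j$ is complemented exactly when $j=r$. Fix $j<r$, and let $\xi_{j+1}=\sum_k\lambda_ke_k$ be the spectral decomposition, with $\lambda_1<\dots<\lambda_n$. It suffices to show that $S_k=e_1+\dots+e_k$, with labels $\lambda_k$, is the weight filtration of $L_j$, and that $L_j'=L_{j+1}$.

Since the weights of $w_j$ are at most $-1$, we have $e_kw_je_l=0$ unless $\lambda_l-\lambda_k\ge1$. The blocks with $\lambda_l-\lambda_k=1$ sum to $x_{j+1}$. In particular $S_k\in L_j$, and (W1) follows from \eqref{eq:complemented}.

As $e_kw_je_k=0$, the elements of $[S_{k-1},S_k]$ are the $U_k=S_{k-1}+\pi_k$, where $\pi_k\le e_k$ is any orthogonal projection in $\mcA_j$. So tuples $(U_k)$ correspond to orthogonal projections $\pi=\sum_k\pi_k$ in $\mcB_{j+1}$. If $k<l$ and $\lambda_l-\lambda_k\le1$, then
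\[(U_l-U_k)w_j(U_l-U_k)=(e_k-\pi_k)x_{j+1}\pi_l.\]
By \eqref{eq:complemented}, the tuples allowed in (W3) are therefore those with $(1-\pi)x_{j+1}\pi=0$. The sum in (W3) is $\langle\xi_{j+1},\pi\rangle=\deg_{j+1}(\pi)$.

For such a $\pi$, all weights of $x_{j+1}$ under $\eta=-\pi$ are non-positive. Since $x_{j+1}$ is semistable for the shift $\xi_{j+1}$, Theorem \ref{thm:git}(ii) gives $\langle\xi_{j+1},\pi\rangle\le0$, which is (W3). Taking $\eta=\pm\mathrm{id}$ gives (W2). Finally, equality holds in (W3) exactly when $\pi\in L_{j+1}$. So $L_j'=L_{j+1}$, compatibly with order and rank.
\end{proof}

\end{document}
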